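\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\DD}{\mathbb D}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\core}{\mathfrak c}
\newcommand{\ray}{\mathfrak r}
\newcommand{\ssigma}{{\boldsymbol\sigma}}
\newcommand{\ttimes}{\mathbin{\tilde\times}}
\newcommand{\ol}{\overline}
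\newcommand{\wt}{\widetilde}
\newcommand{\Tw}{\operatorname{Tw}}

\title{Stop removal for nondegenerate stops, and its failure in general}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sylvan showed that removing a strongly nondegenerate stop from a partially wrapped Fukaya category amounts to dividing by the Lagrangians supported near it. We prove that ordinary nondegeneracy suffices, with no condition on actions or on symplectic cohomology and with no Weinstein structure. We also show that some hypothesis is needed. In every even dimension at least six, there is a Liouville manifold with a stop for which the formula is false. In lower dimensions it always holds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Removing a stop}

This paper concerns the range of validity of the stop removal formula. Let $M$ be a Liouville manifold and $\ssigma$ a finite set of disjoint stops, that is, of Liouville hypersurfaces in $\partial_\infty M$. The partially wrapped Fukaya category $\W_\ssigma(M)$ is defined by wrapping in their complement. As in \cite{Syl1}, coefficients lie in a field $\K$ of characteristic $2$, and Liouville manifolds and Lagrangians come with gradings.

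Fix $\sigma\in\ssigma$, with fiber $F$, and let $\B$ be the full subcategory of Lagrangians supported near $\sigma$. These become zero when $\sigma$ is forgotten, so there is a functor
\begin{equation}\label{eq:SR}
 \mathcal{SR}\colon\W_\ssigma(M)/\B\longrightarrow\W_{\ssigma\setminus\{\sigma\}}(M).
\end{equation}
The main theorem of \cite{Syl1} says that $\mathcal{SR}$ is fully faithful if $F$ is \emph{strongly nondegenerate}. This asks that $F$ satisfy Abouzaid's generation criterion \cite{Abo}, that every component of $F$ have nonzero symplectic cohomology, and that the Hochschild class hitting the unit have action zero. Ganatra, Pardon and Shende later proved stop removal for mostly Legendrian stops, and in particular for Weinstein fibers \cite[Theorem 1.20]{GPS2}.

Sylvan predicted that ordinary nondegeneracy should be enough, and that it probably cannot be dropped \cite[Remark 1.3]{Syl1}. The first expectation is repeated in \cite{Gao2}. We confirm both.

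\begin{defn}\label{def:nondeg}
A Liouville manifold $F$ is \textbf{nondegenerate} if the diagonal $\Delta_F\in\W(\ol F\times F)$ is split-generated by product Lagrangians $A_\alpha\ttimes A'_\alpha$.
\end{defn}

Here $\ol F$ is $F$ with the opposite Liouville form, and $\ttimes$ is the product made cylindrical at infinity. This is the diagonal form of Abouzaid's criterion: Ganatra proved that it holds whenever the open-closed map hits the unit \cite[Theorem 11.1]{Gan}. He uses split Floer data on the product, and reading his statement in our model relies on the comparisons of models in \cite{Gao1}, \cite[Proposition 2.6]{Syl2} and \cite{GPS2}. We do not reprove those. Everything below is deduced from Definition \ref{def:nondeg} itself.

\begin{thm}\label{thm:A}
If the fiber of $\sigma$ is nondegenerate, then $\mathcal{SR}$ is fully faithful. This remains true when $\B$ is replaced by the products of the $A_\alpha$ with a small arc linking the stop.
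\end{thm}

Nothing is assumed about $M$ or about the other stops.

\begin{thm}\label{thm:B}
For every $n\ge3$ there is a $2n$-dimensional Liouville manifold $M$ with a stop $\sigma$ such that
\[
 \W(M)=0\qquad\text{and}\qquad\W_\sigma(M)/\B\ne0.
\]
In particular $\mathcal{SR}$ is not faithful. For $n=3$ the example uses a particular grading of $M$. For $n\ge4$ it works with any grading, or with none.
\end{thm}

The range of dimensions is optimal, since fibers of dimension at most two are Weinstein up to deformation.

To prove Theorem \ref{thm:A}, we filter Floer complexes by the number of crossings with $\sigma$. The graded pieces are Floer complexes in a cyclic cover, between Lagrangians lying on opposite sides of a neck $F\times T^*[-3,3]$. Such a complex is computed by the diagonal of the cover, but it sees only the part of the diagonal inside the neck. We may therefore replace the diagonal by $\Delta_F$ times the conormal bundle of a circle, and then resolve $\Delta_F$.

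For Theorem \ref{thm:B}, we construct fibers $F$ in which a non-exact Lagrangian spirals onto a closed exact Lagrangian $S$ under the backward Liouville flow. As a result, a certain local system on $S$ has zero Floer cohomology with every Lagrangian supported near the stop. We then build $M$ so that it contains a disk which detects this local system.

\subsection{Discussion}

\subsubsection{Earlier work}
Strongly nondegenerate fibers are nondegenerate, and so are Weinstein fibers \cite{CDGG,GPS2}. Thus Theorem \ref{thm:A} recovers full faithfulness in both cases. For a fiber outside both classes, take $V\times V\times\C$, where $V$ is McDuff's Liouville manifold \cite{McD}, which retracts to a closed $3$-manifold. This fiber has dimension $10$, nonzero $H_6$ and vanishing symplectic cohomology. It is nondegenerate because its diagonal is a zero object.

The crossing filtration is Sylvan's. Confining a wrapping by a hypersurface which the flow crosses in one direction is the forward stopping technique of \cite{GPS2}. The fibers in Theorem \ref{thm:B} are modeled on the torus bundle domains of Geiges and Mitsumatsu \cite{Gei,Mit} and on Smale's derived-from-Anosov map \cite{Sma}. The Floer theory of Anosov domains was studied in \cite{CLMM}, where the cylinders over closed orbits are shown to fail Abouzaid's criterion. Our energy argument is in the spirit of Chekanov's \cite{Che}.

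\subsubsection{Consequences and limits}
Sylvan's theorems that swappable stops have spherical Orlov functors and that Viterbo transfer is a homological epimorphism \cite[Theorems 1.3 and 1.8]{Syl2} take stop removal as a hypothesis. They now apply to all nondegenerate Liouville manifolds.

We do not prove that every degenerate fiber violates stop removal in some $M$. We also do not treat stops without ribbons, or Lagrangians which cannot be moved off the stop. In the mostly Legendrian case both issues are settled in \cite{GPS2}.

\subsection{Outline of the paper}
Section \ref{sec:geom} sets up the cyclic cover and its dynamics. Section \ref{sec:PW} lists the results we quote and proves the general lemmas we need. Theorem \ref{thm:A} is proved in Section \ref{sec:nondeg}, and Theorem \ref{thm:B} in Section \ref{sec:deg}.

\section{Geometric setup}\label{sec:geom}

\subsection{Wrapping functions}

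Liouville manifolds have finite type, and $\psi_\tau$ denotes the time $\log\tau$ Liouville flow. A \textbf{stopped Liouville manifold} $Z$ comes with a closed subset of $\partial_\infty Z$. Its \textbf{relative core} $\core_Z$ is the union of its core and the cone on that subset. Products are stopped so that $\core_{Z_1\times Z_2}=\core_{Z_1}\times\core_{Z_2}$. An exact Lagrangian is \textbf{admissible} if it is cylindrical at infinity and misses the stop there.

\begin{defn}
A \textbf{wrapping function} is a continuous function $H\colon Z\to[0,\infty)$ with zero set $\core_Z$ and with $H\circ\psi_\tau=\tau H$, which is smooth and has complete Hamiltonian flow on $Z\setminus\core_Z$.
\end{defn}

When we move Lagrangians by the flow of $H$, we slow it down to zero near $H=0$ by using $\chi\circ H$, where $\chi$ is nondecreasing, zero near $0$, and the identity far out. This carries admissible Lagrangians to admissible Lagrangians.

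Fix a function $a\star b$ on $[0,\infty)^2$ which is homogeneous of degree one, smooth away from the origin, nondecreasing in each variable, and equal to $\max(a,b)$ unless $\frac12<a/b<2$. If $H_1$ and $H_2$ are wrapping functions, then $H_1\star H_2$ is one on the product. Its flow moves the $i$th coordinate along an orbit of $H_i$ at a constant nonnegative speed, and fixes that coordinate if $H_i=0$. On $\ol Z_1\times Z_2$, the first coordinate runs backward.

\subsection{The model near a stop}

Let $\Sigma=\{(x,p):x\ge-3\}$, with Liouville form
\begin{equation}\label{eq:form}
 p\,dx-d\bigl(b(x)p\bigr).
\end{equation}
Its Liouville field is $b\,\partial_x+(1-b')p\,\partial_p$. We take $b'<1$, with $b=0$ on $[-3,3]$, $b<0$ on $(3,5)$, and $b=(x-5)/2$ for $x\ge4$. For $x\ge4$ the form is $s\,d\vartheta$ in action-angle coordinates about $(5,0)$, where $\vartheta=0$ is the ray $\{x>5,\ p=0\}$.

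After a deformation, namely the trivial gluing of \cite{Syl1}, each stop with fiber $F'$ is the region $\{x\ge4\}$ in a copy of $F'\times\Sigma\subset M$, and these copies are disjoint. We record each stop other than $\sigma$ by its core, the boundary at infinity of $\core_{F'}\times\{\vartheta=0\}$. Until the end of Section \ref{sec:nondeg}, $M$ denotes the resulting stopped Liouville manifold. In the copy of $F\times\Sigma$ belonging to $\sigma$, remove $\{x>1\}$ to obtain a stopped Liouville sector $X\subset M$. By \cite[Proposition 2.6]{Syl2} and \cite[\S1.1]{GPS2}, the functor \eqref{eq:SR} is
\[
 \W(X)/\B\to\W(M),
\]
where $\B$ consists of the admissible Lagrangians in $F\times T^*(-3,1)$.

Choose a homogeneous function $k\ge0$ on $\Sigma$ with zero set $\{p=0,\ x\le5\}$, smooth where it is positive, equal to $|p|$ for $x\le3$ and to $s$ for $|\vartheta|\le\pi/4$. Each orbit of $k$ enters along $p>0$, passes once around $(5,0)$, and leaves along $p<0$. Let $r$ be a wrapping function on $F$, and set $H=r\star k$ on $F\times\Sigma$. At the other stops use the same formula, but with $k$ vanishing on all of $\{p=0\}$ and equal to $s\vartheta^2$ for $|\vartheta|\le\pi/4$. Extend $H$ to a wrapping function on $M$. Its flow preserves the divisor $D=F\times\{(5,0)\}$.

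\subsection{The cyclic cover}

Replace the point $(5,0)\in\Sigma$ by the half cylinder $\{s\le0\}$ with form $s\,d\vartheta$, and put $k=|s|$ there. Doing this at $\sigma$ gives a stopped Liouville manifold $M^\circ\supset M\setminus D$, on which $H$ is again a wrapping function. Let $\wt M\to M^\circ$ be the infinite cyclic cover dual to the \textbf{wall} $F\times\{\vartheta=0\}$. The lifts of the wall cut $\wt M$ into sheets, numbered in the direction of increasing $\vartheta$. We regard $X$ and the \textbf{neck} $F\times T^*[-3,3]$ as subsets of sheet $0$.

The sheets $-l,\dots,l$ form a Liouville sector. Attach a copy of $F\times\Sigma$, with its stop, to each of the two boundary walls. This gives a stopped Liouville manifold $Z=Z(l)$ with the same wrapped Fukaya category as the sector, and $H$ extends to it. Let $Y\subset Z$ be the part beyond the wall between sheets $0$ and $1$. The neck separates $Z$, so we can extend $x$ from the neck to a continuous function $Z\to[-3,3]$ which is locally constant elsewhere. Put
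\[
 \ray_\pm=\core_F\times\{x=\pm1,\ p>0\}.
\]
Finally, let $\eta$ be the time $-\epsilon$ flow of a nonnegative Hamiltonian on $Z$ which is linear at infinity, is supported in thin cones about the stops, and equals $s$ near each stop.

\begin{lemma}\label{lem:orbits}
The flow of $H$ on $Z$ has the following properties.
\begin{enumerate}
\item A forward orbit starting in $Y$ never enters $\{x<3\}$.
\item A forward orbit starting on $\ray_+$ stays in $\{x\ge1\}$ and outside the support of $\eta$ until it enters $Y$. It then remains in $Y$.
\item For $z\in\core_Z$ near infinity, the forward orbit of $\eta(z)$ and the backward orbit of $\eta^{-1}(z)$ miss the neck.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the lift of $F\times\{s=0\}$, continued by $F\times\{p=0\}$ in the two attached pieces. This hypersurface separates $Z$, and it is invariant because $k$ vanishes on it. On the side containing $X$, orbits cross walls only in the direction of increasing $\vartheta$. This proves (1), and (2) follows by tracing a level curve of $k$. For (3), the flow of $s\vartheta^2$ has $\dot\vartheta=\vartheta^2$, so the two orbits stay in $-\epsilon\le\vartheta<0$ and $0<\vartheta\le\epsilon$ respectively.
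\end{proof}

\section{Partially wrapped Fukaya categories}\label{sec:PW}

\subsection{Quoted results}

We use the model of \cite[\S3]{GPS1} and \cite[\S2]{GPS2}. One forms a directed $A_\infty$-category $\OO$ from countably many admissible Lagrangians in general position, representing the desired isotopy classes, together with cofinal wrappings of them. Then $\W$ is the quotient of $\OO$ by the cones of the continuation elements. The directed category on a finite collection is independent of the Floer data up to quasi-isomorphism, relative to any subcollection whose data are kept fixed. We need four further facts.

\begin{enumerate}
\item[(W1)] $HW(L,K)$ is the direct limit of $HF$ over positive wrappings of $L$, or over negative wrappings of $K$. A positive isotopy $L_t$, $t\ge0$, is cofinal if its speed is bounded below for some contact form on the complement of the stop \cite[Lemma 3.29]{GPS1}. In particular, the flow of a wrapping function is cofinal. A continuation map is an isomorphism if the isotopy avoids the other Lagrangian at infinity.
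\item[(W2)] There is a fully faithful bilinear functor $\kappa\colon\W(Z_1)\otimes\W(Z_2)\to\W(Z_1\times Z_2)$. It sends $(L,K)$ to a small cylindrical perturbation $L\ttimes K$ of the product, and no perturbation is needed if the Liouville forms vanish on $L$ and $K$ \cite[Theorem 1.5]{GPS2}. Also $\W(\ol Z)=\W(Z)^{\mathrm{op}}$.
\item[(W3)] If $\Delta^-\subset\ol Z\times Z$ is a negative pushoff of the diagonal from the stop, then $\kappa$ can be chosen so that $\hom(\Delta^-,\kappa(-,-))$ is the diagonal bimodule of $\W(Z)$ \cite[Proposition 1.6]{GPS2}.
\item[(W4)] For Weinstein manifolds with mostly Legendrian stops, the image of $\kappa$ generates \cite[Corollary 1.18]{GPS2}. We use this only for two disks with three stops each.
\end{enumerate}

\begin{lemma}\label{lem:cofinal}
Let $Z'$ be obtained from a stopped Liouville manifold $Z$ by enlarging the stop or by passing to a subsector, and let $L,K$ be admissible in $Z'$. Suppose that a wrapping function for $Z$ keeps $L$ admissible in $Z'$ for all positive times, or keeps $K$ admissible in $Z'$ for all negative times. Then $HW_{Z'}(L,K)\to HW_Z(L,K)$ is an isomorphism.
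\end{lemma}
\begin{proof}
By (W1), the same isotopy is cofinal in both.
\end{proof}

\subsection{Null modules}

Let $\A$ be an $A_\infty$-category, $\cS$ a set of twisted complexes, and $\langle\cS\rangle$ the thick subcategory of $H^0\Tw\A$ which it generates. For a right module $N$ and a twisted complex $L$, write $N(L)$ for the cohomology, and set
\[
 N_\cS(L)=\varinjlim_{L'\to L}N(L').
\]
The limit is over morphisms with cone in $\langle\cS\rangle$. This is Verdier localization. It preserves long exact sequences and direct limits. Applied to a Yoneda module, it computes the morphisms in $\A/\cS$ \cite{LO}.

Call $N$ \textbf{$\cS$-null} if $N_\cS=0$. It suffices to check this on objects of $\A$. Null modules are closed under cones, summands and direct limits, and they include the Yoneda modules of objects of $\cS$. For left modules, reverse the arrows.

\begin{rmk}\label{rmk:finite}
If $N(L)$ is always finite dimensional, then $N$ is null exactly when every $L$ admits an $L'\to L$ as above with $N(L)\to N(L')$ zero. For a given morphism $L'\to L$, this involves only finitely many objects of $\A$. Hence if two such modules are quasi-isomorphic on each finite full subcategory, and one is null, so is the other.

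The same applies to a sequence $N^0\to N^1\to\cdots$ of such modules and the property that $N^0_\cS\to\varinjlim N^i_\cS$ is an isomorphism. That property says that, for all $L$ and $i$, there are $L'\to L$ and $i'\ge i$ such that $\ker(N^0(L)\to N^i(L))$ dies in $N^0(L')$, and the image of $N^i(L)$ in $N^{i'}(L')$ comes from $N^0(L')$.
\end{rmk}

\begin{lemma}\label{lem:product}
Let $\B\subset\A\subset\W(Z_1)$ be full subcategories, and fix $K\in\W(Z_2)$. Let $\I\subset\V\subset\W(\ol Z_1\times Z_2)$ be the full subcategories of objects $L\ttimes K$, with $L$ in $\B$ and in $\A$ respectively. A left $\V$-module is $\I$-null if and only if its pullback along $\kappa(-,K)$ is $\B$-null.
\end{lemma}
\begin{proof}
Let $L'\to L$ range over morphisms with cone in $\langle\B\rangle$. The morphisms $\kappa(L,K)\to\kappa(L',K)$ have cones in $\langle\I\rangle$. For $B\in\B$,
\[
 \varinjlim HW\bigl(\kappa(B,K),\kappa(L',K)\bigr)=\varinjlim HW(L',B)\otimes HW(K,K)=0.
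\]
Thus any morphism from $\langle\I\rangle$ to a term of this system dies later in the system. It follows that, for any $\kappa(L',K)\to T$ with cone in $\langle\I\rangle$, some transition map out of $\kappa(L',K)$ factors through $T$. So the system computes the localization at $\I$.
\end{proof}

\subsection{Locality}

\begin{lemma}\label{lem:local}
Let $U$ be a Liouville-invariant open set common to Liouville manifolds $P$ and $P'$. Let $U_0\subset U$ be an invariant set at positive distance from the complement of $U$, for cylindrical metrics. Let $G\subset P$ and $G'\subset P'$ be exact cylindrical Lagrangians whose intersections with $U$ coincide and are Liouville-invariant.

Then the modules $CF(G,-)$ and $CF(G',-)$ are quasi-isomorphic on any finite directed category of Lagrangians in $U_0$. The same holds with the arguments reversed, and with local systems on $G$ and $G'$ which agree over $U$.
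\end{lemma}
\begin{proof}
Shrinking $U$, choose cylindrical almost complex structures which agree on $U$. All polygons have their corners in $U_0$, so the perturbations needed for transversality can be supported near $U_0$. A polygon which leaves $U$ passes through the center of a ball of fixed radius in $U\setminus U_0$, in which it can have boundary only on $G\cap U$. By monotonicity \cite{Sik}, its area is at least some $\hbar>0$ independent of the Lagrangians in $U_0$.

Now apply $\psi_\tau$ to all the Lagrangians. This is equivalent to a change of Floer data. It preserves $G\cap U$ and multiplies all actions by $\tau$. For small $\tau$ every polygon has area less than $\hbar$, so both modules count the same polygons.
\end{proof}

\section{Nondegenerate stops}\label{sec:nondeg}

In this section $F$ is nondegenerate. We let $\B$ be any collection of admissible Lagrangians in $F\times T^*(-3,1)$ which contains the objects $A_\alpha\ttimes T_0^*$.

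\subsection{Closing up the diagonal}

\begin{prop}\label{prop:cover}
The functor $\W(X)\to\W(Z)$ is fully faithful. For every admissible $K$ in the interior of $Y$, the $\W(X)$-module $HW_Z(-,K)$ is $\B$-null.
\end{prop}

\begin{proof}
Let $Z_\pm$ be $Z$ with $\ray_\pm$ added to its relative core. In the part $p\ge0$ of the neck, replace $k=p$ by $a_\pm(x)p$, where $a_\pm\ge0$ is smooth, vanishes only at $\pm1$, and equals $1$ near both ends. This turns $H$ into a wrapping function $H_\pm$ for $Z_\pm$. Since $\dot x\le0$ where $p\le0$,
\begin{equation}\label{eq:trap}
\begin{gathered}
 \text{the forward flow of $H_+$ preserves $\{x<1\}$, and}\\
 \text{the backward flow of $H_-$ preserves $\{x>-1\}$.}
\end{gathered}
\end{equation}
By Lemma \ref{lem:cofinal}, $\W(X)\to\W(Z_+)$ is fully faithful. We also get
\begin{equation}\label{eq:orth}
 HW_{Z_+}(L,B)=0\qquad\text{for }L\subset X\text{ and }B\subset\{x>1\}.
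\end{equation}
By Lemma \ref{lem:orbits}(2), a backward $H$-orbit starting in $\{x<1\}$ misses $\ray_+$. So $\W(Z_+)\to\W(Z)$ is fully faithful on the objects of $X$. This proves the first statement.

For the second, put $P=\ol Z\times Z$ and $P'=\ol{Z_+}\times Z_-$. They have the same underlying manifold, and
\begin{equation}\label{eq:extra}
 \core_{P'}\setminus\core_P=(\ray_+\times\ray_-)\cup(\ray_+\times\core_Z)\cup(\core_Z\times\ray_-).
\end{equation}
The graph $\Delta^-$ of $\eta$ is a negative pushoff of the diagonal of $P$. Let $\I\subset\V$ consist of the Lagrangians $L\ttimes K\subset X\times Y$, with $L$ in $\B$ and in $\W(X)$ respectively. By (W3) and Lemma \ref{lem:product}, we must show that $HW_P(\Delta^-,-)$ is $\I$-null on $\V$.

\smallskip
\emph{Step 1: we may replace $P$ by $P'$.}
Apply Lemma \ref{lem:cofinal} to the forward flow of $H\star H$. On an object of $\V$, the first coordinate moves backward from $\{x<1\}$ and so misses $\ray_+$. The second moves forward from $Y$ and so misses $\ray_-$. Hence $\V$ is the same category in $P'$ and in $P$.

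A point $(z,\eta z)\in\Delta^-$ near infinity moves to $(z_1,z_2)$, where $z$ lies on the forward orbit of $z_1$, and $z_2$ lies on the forward orbit of $\eta z$. If $z_1\in\ray_+$, then $x(z_2)\ge1$, by parts (1) and (2) of Lemma \ref{lem:orbits} and because $\eta$ preserves $Y$. This excludes the first set in \eqref{eq:extra}. Part (3) excludes the other two. Hence $\Delta^-$ is admissible in $P'$, and $HW_{P'}(\Delta^-,-)\cong HW_P(\Delta^-,-)$ as $\V$-modules.

\smallskip
\emph{Step 2: a substitute for the diagonal.}
Choose an embedded circle $C\subset(-3,3)^2$ which is transverse to the lines $x_1=1$ and $x_2=-1$, and which meets the quadrant $\{x_1\le2,\ x_2\ge-2\}$ exactly in the diagonal segment. Thus $C$ follows that segment and returns around the corner $(2,-2)$. In the product of the two necks, set
\[
 G=\Delta_F\times N^*C,\qquad N^*C=\bigl\{(x_1,x_2)\in C,\ (p_2\,dx_2-p_1\,dx_1)|_C=0\bigr\}.
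\]
The Liouville form vanishes on $G$. Since $C$ is transverse to the two lines and misses $(1,-1)$, the Lagrangian $G$ meets $\core_{P'}$ only where $p_1=p_2=0$. So $G$ is admissible in $P'$.

The category of $T^*[-3,3]$ with one extra stop is generated by the cotangent fibers on either side of that stop. By (W4), $N^*C$ is generated by products of such fibers. Apply the K\"unneth functor with $\ol F\times F$, use Definition \ref{def:nondeg}, and push forward to $P'$. After regrouping the factors, we find that $G$ is split-generated by objects
\[
 B\ttimes B',\qquad B=A_\alpha\ttimes T^*_{x_1},\quad B'=A'_\alpha\ttimes T^*_{x_2},\qquad x_1\ne1,\ x_2\ne-1.
\]
By (W2), the module $HW_{P'}(B\ttimes B',-)$ pulls back to
\[
 HW_{Z_+}(-,B)\otimes HW_{Z_-}(B',K)
\]
on $\W(X)$. If $x_1>1$, this vanishes by \eqref{eq:orth}. If $x_1<1$, then $B$ is isotopic to an object of $\B$, so it is $\B$-null. By Lemma \ref{lem:product}, $HW_{P'}(G,-)$ is $\I$-null on $\V$.

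\smallskip
\emph{Step 3: comparison.}
Put $U_0=\{x_1\le1,\ x_2\ge-1\}$ and $U=\{x_1<2,\ x_2>-2\}$. These are Liouville-invariant subsets of $P'$, and $G\cap U=\Delta^-\cap U$. By \eqref{eq:trap}, the backward flow of $H_+\star H_-$ keeps the objects of $\V$ inside $U_0$.

So $\V$ is the localization of a directed category of Lagrangians in $U_0$, and our two modules are the localizations of $CF(G,-)$ and $CF(\Delta^-,-)$. Let $\cS$ consist of $\I$ and the cones of the continuation elements. Step 2 says that $CF(G,-)$ is $\cS$-null. By Lemma \ref{lem:local} and Remark \ref{rmk:finite}, so is $CF(\Delta^-,-)$. Hence $HW_{P'}(\Delta^-,-)$ is $\I$-null, and Step 1 completes the proof.
\end{proof}

\subsection{The crossing filtration}

Let $\OO$ be the directed category of $X$, and fix a connected admissible $K\subset X$. Let $K^i\subset M$ be a small generic perturbation of its image under the time $-t_i$ flow of $H$, where $0=t_0<t_1<\cdots\to\infty$. These Lagrangians avoid $D$, also at infinity, so they lie in $M^\circ$ as well. Take the steps so small that $HF(K^i,K^{i+1})\cong H^*(K)$ in both $M$ and $M^\circ$, with the continuation element as the unit. Let $K^0_j$ be the lift of $K^0$ to sheet $j$ of $\wt M$, and let $K^i_j$ be the lifts obtained from it by following the isotopy.

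For $L\in\OO$, a point of $L\cap K^i$ has \textbf{weight} $j$ if it lies in $L\cap K^i_j$. Since the flow crosses walls in only one direction where $s>0$, all weights are nonnegative.

\begin{lemma}\label{lem:gr}
For suitable Floer data, the weight defines an increasing filtration of the sequence of $\OO$-modules $CF_M(-,K^i)$. On any finite full subcategory of $\OO$, and for any finite range of $i$, its $j$th graded piece is quasi-isomorphic to the sequence $CF_{\wt M}(-,K^i_j)$.
\end{lemma}
\begin{proof}
Any finite set of our Lagrangians avoids a cylindrical neighborhood of $D$. For each such set, choose the data so that the projection $F\times\{s\le\delta\}\to\{s\le\delta\}$ is holomorphic, for some small $\delta$. The intersection number of a polygon with $D$ is the winding number of its boundary, which is the input weight minus the output weight. As in \cite[Lemma 3.3]{Syl1}, positivity of intersections gives the filtration. Points of $K^i\cap K^{i+1}$ contribute no winding, because the two Lagrangians are close. So the continuation maps are filtered too. The graded pieces count polygons missing $D$, and by the open mapping theorem these miss $F\times\{s<\delta\}$.

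Fix a finite collection. Choose data on $M^\circ$ which agree with the given data on $X$, and on a large compact set outside $F\times\{s<\delta/4\}$. Let $u$ be a polygon in $M^\circ$, and let $\delta'\in(\delta/2,\delta)$ be a regular value of $s\circ u$. Let $\Theta$ be the component of the complement of $u^{-1}(F\times\{s<\delta'\})$ which contains the boundary. Monotonicity bounds the diameter of $u(\Theta)$ in terms of the area, $\delta$, and the data on $M$. So $u(\Theta)$ lies in the compact set if that set was large enough.

Along an interior boundary circle of $\Theta$, the angle $\vartheta$ would be strictly monotone, by holomorphicity. The image of this circle would then have nonzero intersection number with the wall. This is impossible, since it bounds a disk in $M^\circ$. Hence $\Theta$ is the whole domain, and the polygons in $M^\circ$ are exactly those counted by the graded pieces.

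The continuation elements agree as well, since each is the unique nonzero class in $HF^0(K^i,K^{i+1};\mathbb F_2)$. Finally, $CF_{M^\circ}(-,K^i)=\bigoplus_jCF_{\wt M}(-,K^i_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\cS$ consist of $\B$ and the cones of the continuation elements of $\OO$. Every isotopy in $\wt M$ stays in finitely many sheets, so (W1) gives
\[
 \varinjlim_iHF_{\wt M}(-,K^i_j)=\varinjlim_lHW_{Z(l)}(-,K^0_j).
\]
Consider the map $HF_{\wt M}(-,K^0_j)\to\varinjlim_iHF_{\wt M}(-,K^i_j)$. It becomes an isomorphism after localizing at $\cS$. For $j=0$ this follows from the first statement of Proposition \ref{prop:cover}. For $j\ge1$ the source is zero, and it follows from the second.

By Lemma \ref{lem:gr} and Remark \ref{rmk:finite}, the same holds for each graded piece of $CF_M(-,K^i)$. By the five lemma it holds for each step of the filtration. Passing to the union, we obtain
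\[
 HF(-,K)_\cS\xrightarrow{\ \cong\ }HW_M(-,K)_\cS.
\]
The left side is the cohomology of $\hom_{\W(X)/\B}(-,K)$. The right side is $HW_M(-,K)$, because the objects of $\cS$ are zero in $\W(M)$.
\end{proof}

\section{Degenerate stops}\label{sec:deg}

\subsection{Two fibers}

Fix a hyperbolic automorphism $A$ of $T^2$ with positive eigenvalues, and linear coordinates in which $A(q_1,q_2)=(\mu q_1,\mu^{-1}q_2)$ with $\mu>1$.

Each fiber is a quotient $F=\wt F/\hat f$. Here $\hat f$ is the cotangent lift of a diffeomorphism $f$ of a manifold $Q$, and $\wt F\subset T^*Q$ is an open set invariant under $\hat f$ and under fiberwise scaling. The action is free and proper because there is a continuous function $\rho\colon\wt F\to(0,\infty)$ with $\rho\circ\hat f=\mu\rho$. In each example we also specify
\begin{itemize}
\item a component $\wt S$ of the zero section of $\wt F$, with $T^*\wt S\subset\wt F$ and with $S=\wt S/f$ closed;
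\item a closed $1$-form $\theta$ on $Q$ such that $K_t=\operatorname{graph}(t\theta)$ lies in $\wt F$ for all $t>0$.
\end{itemize}
Thus $T^*S$ is an open subset of $F$, with its usual Liouville form.

\begin{eg}[The fiber $F^6$]
Let $Q=T^2\times\R P^1$, with coordinates $u$ and $v=1/u$ on $\R P^1$, and let $f(q,u)=(Aq,\mu u)$. Then $\hat f$ multiplies $u,p_2,p_v$ by $\mu$, and $v,p_1,p_u$ by $\mu^{-1}$. Set
\[
 \wt F=T^*Q\setminus\bigl(\{u=p_2=0\}\cup\{v=p_1=0\}\bigr),\qquad
 \rho^2=\frac{u^2+p_2^2}{1+u^2p_1^2}=\frac{1+v^2p_2^2}{v^2+p_1^2}.
\]
Since $p_v=-u^2p_u$, the function
\[
 \Phi=(p_1p_2)^2+(up_u)^2+(p_2p_u)^2+(p_1p_v)^2
\]
is smooth and descends to $F$. Its derivative along the Liouville field is at least $2\Phi$. So $F$ is a Liouville manifold once $\Phi$ is proper on $F$.

To check this, we may apply real powers of $\hat f$ to the coordinates other than $q$. We claim that a point with $\Phi\le c^2$, where $c\ge1$, can be moved into the compact set
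\[
 \{\max(|u|,|p_2|)=1,\ |p_1|\le c,\ |p_u|\le c\}
\]
or into its image under the symmetry $(u,p_u,p_1,p_2)\leftrightarrow(v,p_v,p_2,p_1)$. If $u=0$, normalize $|p_2|=1$. The case $v=0$ is symmetric. Otherwise normalize $|u|=1$, and assume by symmetry that $|p_1|\le|p_2|$. If $|p_2|\le1$ we are done. If not, decrease $|u|$ and $|p_2|$ until $|p_2|=1$.

Take $\wt S=T^2\times\{0<u<\infty\}$. Take $\theta=dq_1+\gamma_0\,dq_2$, with $\gamma_0\ne0$ chosen so that integration of $\theta$ is injective on $H_1(T^2;\Z)$. The $K_t$ are closed tori.
\end{eg}

\begin{eg}[The fiber $F^4$]
Put $\nu=\mu^{-1/2}$. Let $f$ equal $A$ outside a small disk about the origin, and inside it let
\[
 f(q)=\bigl(\mu q_1-(\mu-\nu)\alpha(q_1)\beta(q_2),\ \mu^{-1}q_2\bigr).
\]
Here $\alpha$ and $\beta$ have small support, $\alpha'\le1$, $0\le\beta\le1$, and near $0$ we have $\alpha(q_1)=q_1$ and $\beta=1$. Then $f$ is a diffeomorphism with a linear sink at the origin, and
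\[
 df=\begin{pmatrix}m_1&m_2\\0&\mu^{-1}\end{pmatrix},\qquad m_1\ge\nu.
\]
Let $Q=T^2\setminus\{0\}$, and let $\wt S\subset Q$ be the punctured basin of the sink. Then $S$ is a $2$-torus.

Since $\mu\nu>1$, the equation $c=(\mu^{-1}c\circ f-m_2)/m_1$ has a continuous solution on $T^2$, by the contraction principle. The function $\pi=p_2+cp_1$ then satisfies $\pi\circ\hat f=\mu\pi$. Define $\rho_0=(q_1^2+|q_2|)^{-1}$ near the origin. Extend it to $\wt S$ by $\rho_0\circ f=\mu\rho_0$, and to $Q$ by zero. It is continuous. Set
\[
 \rho=\rho_0+|\pi|,\qquad\wt F=\{\rho>0\}\subset T^*Q.
\]

For $\xi\in F$, let $\Phi(\xi)$ be the value of $|p_1|$ at the lift of $\xi$ with $1\le\rho<\mu$. It is bounded on compact sets, and its sublevel sets are relatively compact. After scaling by $\tau\ge1$, a lift is normalized again by $\hat f^{-j}$ for some $0\le j\le1+\log_\mu\tau$. Each application of $\hat f^{-1}$ multiplies $|p_1|$ by at least $\nu$. Therefore
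\[
 \Phi(\psi_\tau\xi)\ge\nu\sqrt\tau\,\Phi(\xi)\qquad(\tau\ge1).
\]
So the backward flow eventually keeps any compact set inside $\{\Phi\le1\}$. Choose a smooth $g\ge0$ which is $0$ on that set and $1$ outside a compact set. Then $\int_0^1g\circ\psi_\tau\,d\tau/\tau$ is smooth and proper, with derivative $g$ along the Liouville field. Hence $F$ is a Liouville manifold.

Take $\theta=dq_2$. The Lagrangians $K_t$ and $\wt S$ are lifts of leaves of a foliation of the compact hypersurface $\{p_1=0\}\subset F$. Each is a level set of $p_2$ in the lifted hypersurface, so they have uniformly bounded geometry.

Finally, give $\wt F$ the standard grading of a cotangent bundle. We grade $F$ by letting the deck transformation act as the standard graded lift of $\hat f$ composed with the shift $[2]$.
\end{eg}

\subsection{An undetected local system}

Let $F$ be $F^6$ or $F^4$, and let $\Gamma\subset\R$ be the group of periods of $\theta$ on $\wt S$. For $F^6$ we have $\Gamma\cong\Z^2$, and we set $\Pi=\pi_1S=\Gamma\rtimes\Z$. For $F^4$ we have $\Gamma=0$, and we let $\Pi=\Z$ be the deck group of $\wt S$.

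The ring $R=\K[\Pi]$ is a skew Laurent extension $\bigoplus_jR_0f^j$ of $R_0=\K[\Gamma]$. It is a Noetherian domain, so it has a division ring $\DD$ of left and right fractions. We regard $R$ and $\DD$ as local systems on $S$, and by pullback on products with $S$.

\begin{prop}\label{prop:vanish}
Let $L\subset F\times T^*T^m$ be an exact cylindrical Lagrangian, assumed graded if $F=F^4$. Then $HF(L,S\times T^m;\DD)=0$.
\end{prop}

\begin{proof}
We multiply $S$ and $K_t$ by the zero section $T^m$ and drop this factor from the notation. For $F^6$ all complexes are ungraded, and references to degrees should be ignored. Let $t$ range over $1,\mu^{-1},\mu^{-2},\dots$. After a compactly supported Hamiltonian perturbation of $L$, its preimage $\wt L$ is transverse to the zero section of $\wt F$ and to every $K_t$. Use a generic almost complex structure pulled back from $F$. Let $h$ be a primitive of $\lambda|_L$, and put $E=\sup|h|+1$.

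\smallskip
\emph{Step 1: the complexes $C_t$.}
For $F^6$ the set $\wt L\cap K_t$ is finite. For $F^4$, let $\Omega\subset\wt S$ be a fundamental annulus. Over $f^j(\Omega)$, the Lagrangian $K_t$ is the image under $\hat f^j$ of $K_{\mu^{-j}t}|_\Omega$, and the latter converges smoothly to $\Omega$ as $j\to+\infty$. Since $\hat f$ shifts degrees by $2$, the degrees of the intersection points tend to infinity, with a fixed sign, along the end of $K_t$. Thus there are finitely many points in each degree, and the degrees are bounded on one side.

The form $\lambda-t\theta$ is a primitive of the symplectic form on $\wt F$ and vanishes on $K_t$, so there is no bubbling. By monotonicity, strips of bounded area with a given end lie in a compact set. We therefore have a complex $C_t=CF(\wt L,K_t)$ over the Novikov field, in which a strip is weighted by $\mathsf T^{\mathrm{area}}$.

\smallskip
\emph{Step 2: cycles.}
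Suppose that the proposition fails. The complex $C=CF(L,S;R)$ is a finite free right $R$-module. Over $\DD$ there are a cycle and a closed linear functional with nonzero pairing. Clearing denominators gives a cycle $z\in C$ and an $R$-linear map $\zeta\colon C\to R$ with $\zeta\circ d=0$ and $\zeta(z)\ne0$. Let $\mathrm{pr}\colon R\to R_0$ be the projection. After multiplying $\zeta$ by a power of $f$, we have $\mathrm{pr}\,\zeta(z)\ne0$.

Over $R_0$, the complex $C$ is $CF(\wt L,\wt S;R_0)$. The cycles $z_j=zf^{jN}$ and the closed functionals $\zeta_j=\mathrm{pr}\circ f^{-jN}\zeta$ are finitely supported. For large $N$,
\begin{equation}\label{eq:pairing}
 \zeta_i(z_j)\ne0\quad\Longleftrightarrow\quad i=j.
\end{equation}
For $F^6$, keep $r$ of these pairs, where $r$ exceeds the number of points of $\wt L\cap K_1$. For $F^4$, take $z$ and $\zeta$ homogeneous, and keep a single pair, in a degree which does not occur in $\wt L\cap K_1$. In either case we have $r$ pairs in one degree, and $\wt L\cap K_1$ has fewer than $r$ points of that degree.

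\smallskip
\emph{Step 3: a homotopy of bounded energy.}
The isotopy $\psi_\tau L$, for $t\le\tau\le1$, is generated up to sign by the functions $h\circ\psi_\tau^{-1}$ on $\psi_\tau L$. Extend them to Hamiltonians on $F$ which are bounded by $E$ and Liouville-invariant at infinity. Apply the inverse of the lifted flow to $K_t$. Since $K_t$ projects into a compact set, the Hamiltonians may be cut off in $F$. This gives a Lagrangian $K'_t$, joined to $K_t$ by an isotopy of Hofer length at most $2E$, and degree-preserving bijections
\[
 \wt L\cap K'_t\cong\psi_t\wt L\cap K_t\cong\wt L\cap K_1.
\]
The continuation maps for this isotopy and its reverse give
\begin{equation}\label{eq:htpy}
 \mathrm{id}_{C_t}=\Psi_t+d\,\mathsf h_t+\mathsf h_t\,d,
\end{equation}
where $\Psi_t$ factors through $CF(\wt L,K'_t)$. So $\Psi_t$ has rank less than $r$ in our degree. By the energy identity for continuation strips, the matrix entries of $\mathsf h_t$ have valuation at least $-2E$. This bound is independent of $t$.

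\smallskip
\emph{Step 4: the limit $t\to0$.}
The $K_t$ converge smoothly to the zero section on compact subsets of $\wt F$. So each $a\in\wt L\cap\wt S$ has a nearby point $a_t\in\wt L\cap K_t$ when $t$ is small. Let $a$ lie in the support of one of our $z_j$ or $\zeta_j$, and consider index one strips for $(\wt L,K_t)$ with an end at $a_t$ and area at most $4E+2$.

The manifolds $\wt F$, $\wt L$ and $\wt S$ have bounded geometry. Hence, for small $t$, monotonicity confines these strips to a compact set independent of $t$. By Gromov compactness and regularity, they are exactly the small deformations of the index one strips for $(\wt L,\wt S)$ with an end at $a$. All of the latter occur, because they have area less than $2E$.

By Stokes' theorem, if a strip from $a$ to $a'$ has holonomy $\gamma\in\Gamma$, then its deformation has area
\[
 \mathfrak a_t(a)-\mathfrak a_t(a')+t\gamma.
\]
Here the sign of $\Gamma\subset\R$ is chosen suitably, and $\mathfrak a_t(a)$ tends to the action of $a$ as $t\to0$. In particular $|\mathfrak a_t|<E$ at the finitely many points involved. Let $\iota_t$ be the embedding of $R_0$ in the Novikov field with $\iota_t(\gamma)=\mathsf T^{t\gamma}$. Writing $z_j=\sum_aa\,z_{j,a}$, define
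\[
 z^t_j=\sum_a\iota_t(z_{j,a})\,\mathsf T^{-\mathfrak a_t(a)}\,a_t,\qquad
 \zeta^t_j(a_t)=\mathsf T^{\mathfrak a_t(a)}\,\iota_t(\zeta_j(a)),
\]
with $\zeta^t_j$ zero on all other generators. Their coefficients have valuation at least $-E$ for small $t$.

In $dz^t_j$ and $\zeta^t_j\circ d$, the contributions of the strips of area at most $4E+2$ cancel, because $z_j$ and $\zeta_j$ are closed. So both have valuation at least $3E+2$. By \eqref{eq:htpy},
\[
 \zeta^t_i(\Psi_tz^t_j)=\iota_t(\zeta_i(z_j))+(\text{terms of valuation at least }2).
\]
By \eqref{eq:pairing}, the first term is a diagonal matrix with nonzero diagonal entries, and their valuations tend to $0$ with $t$. So this $r\times r$ matrix is invertible for small $t$. That contradicts the bound on the rank of $\Psi_t$.
\end{proof}

\subsection{The counterexamples}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $n=3$, let $F=F^4$. For $n\ge4$, let $F=F^6\times T^*T^{n-4}$, and multiply $S$ by $T^{n-4}$. Give $\R^2$ the form \eqref{eq:form}, where now $b$ is odd, $b'<1$, and
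\[
 b<0\text{ on }(0,1)\cup(2,4),\qquad b=0\text{ on }[1,2],\qquad b=\tfrac12(x-4)\text{ for }x\ge3.
\]
This is the completion of a disk. Define
\[
 M=\bigl(F\times\{x\ne0\}\bigr)\cup\bigl(T^*S\times\R^2\bigr)\subset F\times\R^2.
\]
Let $F_0$ be a Liouville domain with completion $F$ whose interior contains a disk bundle $D^*S$. The Liouville field points out of every face of
\[
 \bigl(F_0\times\{\tfrac12\le|x|\le5,\ |p|\le1\}\bigr)\cup\bigl(D^*S\times\{|x|\le\tfrac12,\ |p|\le1\}\bigr).
\]
Rounding the corners gives a Liouville subdomain of $F\times\R^2$ whose completion is $M$.

We have $SH^*(F\times\R^2)=0$ by the K\"unneth formula \cite{Oan}. Viterbo transfer is a unital ring map, and wrapped Floer cohomology is a unital module over symplectic cohomology \cite{Rit}. Hence $\W(M)=0$.

Let $\sigma$ be the stop $F\times\{|x|\ge3\}$, with fiber $F\sqcup F$. Its sector is $X=M\cap\{|x|\le2\}$, and $\B$ consists of the admissible Lagrangians over $1<|x|<2$. Consider
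\[
 L_0=T^*_qS\times\{x=0\}\qquad\text{and}\qquad L_1=S\times\{p=0\}.
\]
Both are properly embedded in $M$, and the Liouville form vanishes on both. The disk $L_0$ is an object of $\W(X)$, while $\partial_\infty L_1$ lies outside $X$.

The functor $HF(-,L_1;\DD)$ is cohomological on twisted complexes over the directed category of $X$. It kills the cones of continuation elements, because isotopies in $X$ avoid $\partial_\infty L_1$. It also kills $\B$. Indeed, a connected $B\in\B$ lies in $F\times T^*I$, where $I$ is $(1,2)$ or $(-2,-1)$. Embed $I$ in a circle. Then Lemma \ref{lem:local} and Proposition \ref{prop:vanish} give
\[
 HF_M(B,L_1;\DD)\cong HF_{F\times T^*S^1}(B,S\times S^1;\DD)=0.
\]
So the functor descends to $\W(X)/\B$. But $L_0$ meets $L_1$ transversely in a single point, so $HF(L_0,L_1;\DD)=\DD$. Therefore $L_0$ is nonzero in $\W(X)/\B$.
\end{proof}

\begin{rmk}
The disconnected fiber is not essential if other stops are allowed, as in \eqref{eq:SR}. Remove the two components of $\sigma$ one at a time. If both functors $\mathcal{SR}$ were fully faithful, the functor for their union would be too. So stop removal fails for the connected fiber $F$.
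\end{rmk}

\end{document}
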